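\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Pone}{\mathcal{P}_1(H)}
\newcommand{\dist}{\mathbf{d}_1}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Mean Field Games in Infinite Dimension: A Short Proof]{A Short Proof of Well-Posedness for Mean Field Games in Infinite Dimension}
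\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Federico, Gozzi and \'Swi\k{e}ch for a second order Mean Field Games (MFG) system in a separable Hilbert space. Existence follows from Schauder's theorem on a bounded set of densities in $L^2$. Uniqueness follows from a Duhamel formula for the Fokker-Planck equation and Fubini's theorem. The notion of solution is unchanged, and four of the original hypotheses are weakened or removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real separable Hilbert space, let $T>0$, and let $\Pone$ be the set of Borel probability measures on $H$ with finite first moment. The subject of this paper is the MFG system
\begin{align}
-\partial_t v-Lv+\Ham(x,Dv,m(t))&=0, & v(T,\cdot)&=G(\cdot,m(T)), \tag{\textbf{HJB}}\label{HJB}\\
\partial_t m-L^*m-\operatorname{div}\big(\Ham_p(x,Dv,m(t))\,m\big)&=0, & m(0)&=m_0, \tag{\textbf{FP}}\label{FP}
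\end{align}
with unknowns $v:[0,T]\times H\to\R$ and $m:[0,T]\to\Pone$. Here:
\begin{enumerate}[(i)]
\item the data are $m_0\in\Pone$, $G:H\times\Pone\to\R$ and $\Ham:H\times H\times\Pone\to\R$, and $\Ham_p$ is the Fr\'echet gradient of $\Ham(x,p,\mu)$ in $p$;
\item $L\phi=\langle Ax,D\phi\rangle+\frac12\Tr[D^2\phi]$, for a negative self-adjoint operator $A$;
\item the Hamilton-Jacobi-Bellman equation \eqref{HJB} is understood in the mild sense and the Fokker-Planck equation \eqref{FP} in the weak sense, so that $L^*$ and $\operatorname{div}$ are only notation.
\end{enumerate}

MFG systems go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}; see \cite{CP} for the finite dimensional theory. Linear-quadratic games in Hilbert spaces are treated in \cite{FGG,LF}. For the nonlinear system above, Federico, Gozzi and \'Swi\k{e}ch proved existence of a solution, and uniqueness under separability and monotonicity \cite[Theorems 5.6 and 6.2]{FGS24}. We know of no other proof of these theorems. \'Swi\k{e}ch and Wessels \cite{SW} follow the same general scheme for degenerate noise and viscosity solutions, under hypotheses that do not cover this case.

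The existence proof in \cite{FGS24} builds a compact set of flows of measures from moment estimates and a modulus of continuity, identifies two topologies on that set, and applies Tikhonov's theorem. It relies on weak well-posedness of a stochastic equation \cite{DFPR}, on a uniqueness theorem for Fokker-Planck equations \cite{BDPR}, and on the theory of mild solutions in \cite{FGS}. The uniqueness proof also requires the approximation of mild solutions by classical ones ($\mathcal K$-strong solutions), and ends with three separate cases.

The present proof uses none of these results. It rests on three observations.
\begin{enumerate}[(1)]
\item Fix one Ornstein-Uhlenbeck process $X$ on $(\Omega,\PP)$ and take as the unknown a density $Z\in L^2(\Omega)$. Weak convergence of densities implies uniform Wasserstein convergence of the laws of $X_t$ under $Z\PP$. So the only compactness needed is the weak compactness of a ball in $L^2$. The fixed point map is an explicit exponential, and no uniqueness theorem for \eqref{FP} is needed to prove it continuous.
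\item Every weak solution of the linear Fokker-Planck equation satisfies a Duhamel formula. This gives uniqueness for that equation at once. By Fubini's theorem it also gives the duality identity with mild solutions, which therefore never have to be regularized.
\item A differentiable convex function has the same gradient at all points where it touches a given tangent plane. This removes the three cases.
\end{enumerate}
From infinite dimensional analysis we quote only the Cameron-Martin formula for the gradient of the Ornstein-Uhlenbeck semigroup. The other tools are the classical theorems of It\^o, Girsanov, Banach and Schauder, and the usual description of Wasserstein convergence. The result is somewhat stronger than that of \cite{FGS24}; see Remarks \ref{rem:compare} and \ref{rem:compare2}.

The ingredients have a long history. Weak compactness of sets of Girsanov densities was used in stochastic control by Bene\v{s} \cite{Benes} and by Duncan and Varaiya \cite{DV}. The closest precedent for (1) is the work of Carmona and Lacker \cite{CL}, who construct equilibria in $\R^d$ by changing the measure of a fixed process. Girsanov's theorem also underlies the weak solutions used in \cite{FGS24,DFPR}. Testing a Fokker-Planck equation with solutions of a backward equation is a classical device; see \cite{BDPR} for Hilbert spaces. The contraction argument for \eqref{HJB} is that of Cannarsa and Da Prato \cite{CDP} and Gozzi \cite{Gozzi}, and the monotonicity computation is that of \cite{LL}. We claim no novelty for the elementary fact (3). Our contribution is the combination, which reduces the theorem to the few short steps below.

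Section \ref{sec:prelim} contains the assumptions and three elementary lemmas. Sections \ref{sec:FP} and \ref{sec:HJB} treat the two equations separately. Existence for the system is proved in Section \ref{sec:ex} and uniqueness in Section \ref{sec:un}.

\section{Preliminaries and Assumptions}\label{sec:prelim}

\subsection{Spaces and notation}
We write $C_b$ for spaces of bounded continuous functions, $\|\cdot\|_\infty$ for the supremum norm, $\mathcal L_1(H)$ for the trace class operators, and $\mu[\phi]=\int_H\phi\dd\mu$. For a function $f(t,x)$ we abbreviate $f(t)=f(t,\cdot)$.

The set $\Pone$ carries the Monge-Kantorovich distance $\dist$. Convergence in $\dist$ is equivalent to weak convergence together with convergence of first moments \cite[Theorem 7.12]{Villani}. Since bounded Lipschitz functions determine weak convergence,
\begin{equation}\label{eq:d1}
\mu_n[\phi]\to\mu[\phi]\ \text{ for every Lipschitz }\phi:H\to\R\quad\Longrightarrow\quad\dist(\mu_n,\mu)\to0 .
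\end{equation}
We set $\mathcal S=C([0,T];\Pone)$, with the metric $\rho_\infty(m,m')=\sup_t\dist(m(t),m'(t))$.

Fix any $\gamma\in[\frac12,1)$. Let $C_{b,\gamma}$ be the space of continuous $f:[0,T)\times H\to\R$ such that $(T-t)^\gamma f$ is bounded, and let $C_{b,\gamma}^H$ be its $H$-valued analogue. Both are Banach spaces under each of the equivalent norms
\[
\|f\|_\beta=\sup_{t<T,\ x\in H}e^{-\beta(T-t)}(T-t)^\gamma|f(t,x)|,\qquad\beta>0 .
\]
The space $C^{0,1}_{b,\gamma}$ consists of the $u\in C_b([0,T]\times H)$ that are Fr\'echet differentiable in $x$ for $t<T$, with $Du\in C^H_{b,\gamma}$.

\subsection{The operator $A$ and the Ornstein-Uhlenbeck semigroup}

\begin{assumption}\label{ass:A}
$A$ is self-adjoint, and $H$ has an orthonormal basis $(\e_k)$ such that $A\e_k=\lambda_k\e_k$, $\lambda_k<0$ and $\sum_k|\lambda_k|^{-1}<\infty$.
\end{assumption}

Let $P_n$ be the orthogonal projection onto $H_n=\operatorname{span}(\e_1,\dots,\e_n)$, and put
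\[
q_k(t)=\int_0^te^{2\lambda_ks}\dd s,\qquad\text{so that}\qquad te^{2\lambda_kt}\le q_k(t)\le(2|\lambda_k|)^{-1}.
\]
With independent standard normal variables $\xi_k$, let $N_t=\sum_kq_k(t)^{1/2}\xi_k\e_k$. The Ornstein-Uhlenbeck semigroup is
\[
R_t\phi(x)=\E\,\phi(e^{tA}x+N_t),\qquad\phi\in C_b(H).
\]
For $t>0$ let $\Lambda_t$ be the diagonal operator with entries $e^{\lambda_kt}q_k(t)^{-1/2}$. Its norm is at most $t^{-1/2}$. By the Cameron-Martin formula \cite[Theorem 6.2.2]{DZ}, $R_t\phi$ is Fr\'echet differentiable and
\begin{equation}\label{eq:CM}
DR_t\phi(x)=\Lambda_t\sum_k\E\big[\phi(e^{tA}x+N_t)\,\xi_k\big]\e_k .
\end{equation}

\begin{lemma}\label{lem:OU}
Let Assumption \ref{ass:A} hold and let $\phi\in C_b(H)$.
\begin{enumerate}[(i)]
\item $\|DR_t\phi\|_\infty\le t^{-1/2}\|\phi\|_\infty$ for $t>0$.
\item Let $\phi_n\in C_b(H)$ be uniformly bounded, with $\phi_n(y_n)\to\phi(y)$ whenever $y_n\to y$. If $(t_n,x_n)\to(t,x)$, then $R_{t_n}\phi_n(x_n)\to R_t\phi(x)$. If $t>0$, also $DR_{t_n}\phi_n(x_n)\to DR_t\phi(x)$.
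\end{enumerate}
\end{lemma}

\begin{proof}
By Bessel's inequality, $\eta\mapsto\sum_k\E[\eta\xi_k]\e_k$ is a contraction from $L^2$ to $H$, which gives (i). In (ii), $N_{t_n}\to N_t$ in mean square, by dominated convergence of the series. Hence $\phi_n(e^{t_nA}x_n+N_{t_n})\to\phi(e^{tA}x+N_t)$ in probability and, being bounded, in $L^2$. For $t>0$ we also have $\Lambda_{t_n}\to\Lambda_t$ strongly, and \eqref{eq:CM} concludes the proof.
\end{proof}

For $g\in C_b(H)$ and $f\in C_{b,\gamma}$ define
\begin{equation}\label{eq:U}
U[g,f](t,x)=R_{T-t}g(x)-\int_t^TR_{s-t}[f(s)](x)\dd s .
\end{equation}

\begin{lemma}\label{lem:U}
Let Assumption \ref{ass:A} hold. Then $u=U[g,f]$ belongs to $C^{0,1}_{b,\gamma}$, its gradient is obtained by differentiating \eqref{eq:U} under the integral sign, and
\[
\|Du\|_\beta\le T^{\gamma-1/2}\|g\|_\infty+\kappa_\beta\|f\|_\beta,\qquad
\kappa_\beta:=(T/\beta)^{1/4}\int_0^1\theta^{-3/4}(1-\theta)^{-\gamma}\dd\theta .
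\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:OU} handles the term $R_{T-t}g$, so let $g=0$. With $\tau=T-t>0$,
\[
u(t,x)=-\tau\int_0^1R_{\theta\tau}[f(t+\theta\tau)](x)\dd\theta .
\]
By Lemma \ref{lem:OU}, the integrand and its gradient are continuous in $(t,x)$. They are bounded by $a=\|f\|_\beta\,e^{\beta(1-\theta)\tau}((1-\theta)\tau)^{-\gamma}$ and by $(\theta\tau)^{-1/2}a$, respectively. Dominated convergence justifies differentiation under the integral and shows that $u$ and $Du$ are continuous for $t<T$. Also $\|u(t)\|_\infty=O(\tau^{1-\gamma})$, so $u\in C_b([0,T]\times H)$. Finally, since $e^{-y}\le y^{-1/4}$ for $y>0$,
\[
e^{-\beta\tau}\tau^\gamma|Du(t,x)|\le\|f\|_\beta\,\tau^{1/2}\int_0^1e^{-\beta\theta\tau}\theta^{-1/2}(1-\theta)^{-\gamma}\dd\theta\le\kappa_\beta\|f\|_\beta .\qedhere
\]
\end{proof}

\subsection{The reference process and its densities}
Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. Let it carry independent $(\mathcal F_t)$-Brownian motions $B^k$ and an $\mathcal F_0$-measurable $X_0$ with law $m_0$. Put
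\[
X_t=e^{tA}X_0+W^A_t,\qquad W^A_t=\sum_k\Big(\int_0^te^{\lambda_k(t-s)}\dd B^k_s\Big)\e_k .
\]
The $k$-th coefficient of $W^A_t$ is mean square continuous in $t$ and has variance $q_k(t)\le(2|\lambda_k|)^{-1}$. Hence $t\mapsto W^A_t$ is continuous with values in $L^2(\Omega;H)$. We set $W^A_t=0$ where the series diverges, which makes $X$ progressively measurable. Let
\[
\mathcal Z=\{Z\in L^2(\Omega):\ Z\ge0,\ \E[Z\,|\,\mathcal F_0]=1\},
\]
a closed convex subset of $L^2(\Omega)$. For $Z\in\mathcal Z$, let $m^Z(t)$ be the law of $X_t$ under $Z\PP$, that is,
\[
m^Z(t)[\phi]=\E[Z\phi(X_t)].
\]
The next lemma supplies all the compactness in the paper.

\begin{lemma}\label{lem:weak}
Let Assumption \ref{ass:A} hold. For $Z\in\mathcal Z$ we have $m^Z\in\mathcal S$ and $m^Z(0)=m_0$. If $Z_n\in\mathcal Z$ and $Z_n\rightharpoonup Z$ weakly in $L^2(\Omega)$, then $\rho_\infty(m^{Z_n},m^Z)\to0$.
\end{lemma}

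\begin{proof}
Since $\E[Z|\mathcal F_0]=1$, we have $m^Z(0)=m_0$ and $\E[Z|X_t|]\le\E|X_0|+\|Z\|_{L^2}\|W_t^A\|_{L^2}<\infty$. Let $t_n\to t$ and let $\phi$ be $1$-Lipschitz. Then
\[
\E\big[Z_n|\phi(X_{t_n})-\phi(X_t)|\big]\le\E|e^{t_nA}X_0-e^{tA}X_0|+\|Z_n\|_{L^2}\|W^A_{t_n}-W^A_t\|_{L^2}\to0 .
\]
Moreover, since $\E[Z_n-Z|\mathcal F_0]=0$,
\[
\E\big[(Z_n-Z)\phi(X_t)\big]=\E\big[(Z_n-Z)\big(\phi(X_t)-\phi(e^{tA}X_0)\big)\big]\to0,
\]
because the last factor is bounded by $|W^A_t|\in L^2(\Omega)$. By \eqref{eq:d1}, $m^{Z_n}(t_n)\to m^Z(t)$ in $\Pone$ whenever $t_n\to t$. The case $Z_n=Z$ shows that $m^Z$ is continuous. The general case then gives uniform convergence, since $[0,T]$ is compact.
\end{proof}

\subsection{Assumptions on $\Ham$ and $G$}

\begin{assumption}\label{ass:H}
\leavevmode
\begin{enumerate}[(i)]
\item $\Ham$ is continuous, $\Ham(\cdot,0,\mu_0)$ is bounded for some $\mu_0\in\Pone$, and there is $C>0$ such that, for all values of the arguments,
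\[
|\Ham(x,p,\mu)-\Ham(x,p',\mu')|\le C\big(|p-p'|+\dist(\mu,\mu')\big).
\]
\item $\Ham_p$ exists and is continuous. (By (i), $|\Ham_p|\le C$.)
\item The map $\mu\mapsto G(\cdot,\mu)$ is continuous from $\Pone$ to $C_b(H)$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:compare}
The hypotheses of \cite{FGS24} imply Assumptions \ref{ass:A} and \ref{ass:H}. That paper requires in addition that $\sum_k|\lambda_k|^{-1+\delta}<\infty$ for some $\delta>0$, that $m_0$ has a finite fourth moment, and that $\Ham_p$ is Lipschitz in $(p,\mu)$. Its exponent $\gamma\in(0,1)$ satisfies $\|\Lambda_t\|\le C_0t^{-\gamma}$. Letting $t\to0$ shows that $\gamma\ge\frac12$, so all its admissible exponents are covered here.
\end{remark}

\section{The Fokker-Planck Equation: Weak Solutions and Duality}\label{sec:FP}

Given $w\in C_b([0,T)\times H;H)$, consider the linear equation
\begin{equation}\label{eq:linFP}
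\partial_tm-L^*m-\operatorname{div}(wm)=0,\qquad m(0)=m_0 .
\end{equation}
As in \cite{FGS24}, the class $\mathcal D_T$ of test functions consists of the $\varphi:[0,T]\times H\to\R$ for which $\varphi$, $\partial_t\varphi$, $D\varphi$, $AD\varphi$ and $D^2\varphi$ exist and are bounded and continuous, the last with values in $\mathcal L_1(H)$. We write $L_0\varphi=\langle x,AD\varphi\rangle+\frac12\Tr[D^2\varphi]$.

\begin{definition}\label{def:FP}
A weak solution of \eqref{eq:linFP} is an $m\in\mathcal S$ such that $m(0)=m_0$ and, for all $t\in[0,T]$ and $\varphi\in\mathcal D_T$,
\begin{equation}\label{eq:weak}
m(t)[\varphi(t)]-m_0[\varphi(0)]=\int_0^tm(s)\big[\partial_t\varphi(s)+L_0\varphi(s)-\langle w(s),D\varphi(s)\rangle\big]\dd s .
\end{equation}
\end{definition}

A solution can be written down explicitly. Let
\[
M^w_t=-\sum_k\int_0^t\langle w(s,X_s),\e_k\rangle\dd B^k_s,\qquad Z^w=\exp\big(M^w_T-\tfrac12\langle M^w\rangle_T\big).
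\]
The continuous martingale $M^w$ has bracket $\langle M^w\rangle_T=\int_0^T|w(s,X_s)|^2\dd s\le T\|w\|_\infty^2$. By Novikov's criterion, $\exp(rM^w-\frac{r^2}2\langle M^w\rangle)$ is a martingale for every real $r$. Consequently
\begin{equation}\label{eq:moments}
Z^w\in\mathcal Z,\qquad\E[(Z^w)^r]\le\exp\big(\tfrac12r(r-1)T\|w\|^2_\infty\big)\quad(r\ge1).
\end{equation}

\begin{proposition}\label{prop:exFP}
Let Assumption \ref{ass:A} hold. Then $m^{Z^w}$ is a weak solution of \eqref{eq:linFP}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weak}, only \eqref{eq:weak} needs proof. By Girsanov's theorem \cite[Chapter VIII]{RY}, the processes $\tilde B^k_t=B^k_t+\int_0^t\langle w(s,X_s),\e_k\rangle\dd s$ are independent Brownian motions under $Z^w\PP$. Thus the continuous version $Y$ of $P_nX$ is a finite dimensional It\^o process with
\[
\mathrm dY_s=\big(AY_s-P_nw(s,X_s)\big)\dd s+\sum_{k\le n}\e_k\dd\tilde B^k_s .
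\]
Let $\tilde\E$ denote expectation under $Z^w\PP$, and let $\varphi\in\mathcal D_T$. Since $D\varphi$ is bounded, It\^o's formula gives
\[
\tilde\E\varphi(t,Y_t)-\tilde\E\varphi(0,Y_0)=\int_0^t\tilde\E\Big[\partial_t\varphi+\langle Y_s,AD\varphi\rangle+\tfrac12\Tr[P_nD^2\varphi]-\langle P_nw(s,X_s),D\varphi\rangle\Big]\mathrm ds,
\]
with the derivatives evaluated at $(s,Y_s)$. As $n\to\infty$, $Y_s\to X_s$ almost surely for each $s$. The expression in brackets converges by the definition of $\mathcal D_T$. It is bounded by a constant times $1+|X_s|$, and $\sup_s\tilde\E|X_s|<\infty$. Dominated convergence yields \eqref{eq:weak}.
\end{proof}

The remaining results of this section concern arbitrary weak solutions and are used only in Section \ref{sec:un}.

\begin{proposition}\label{prop:Duh}
Let Assumption \ref{ass:A} hold and let $m$ be a weak solution of \eqref{eq:linFP}.
\begin{enumerate}[(i)]
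\item For all $t\in[0,T]$ and $\phi\in C_b(H)$,
\begin{equation}\label{eq:Duh}
m(t)[\phi]=m_0[R_t\phi]-\int_0^tm(s)\big[\langle w(s),DR_{t-s}\phi\rangle\big]\dd s .
\end{equation}
\item Equation \eqref{eq:linFP} has no other weak solution.
\item If $g\in C_b(H)$, $f\in C_{b,\gamma}$ and $u=U[g,f]$, then
\begin{equation}\label{eq:dual}
m_0[u(0)]=m(T)[g]+\int_0^Tm(t)\big[\langle w(t),Du(t)\rangle-f(t)\big]\dd t .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) First let $\phi=\psi\circ P_n$ with $\psi\in C_c^\infty(H_n)$. Then $L_0\phi$ is of the same form, and in particular bounded. The function $R_r\phi(x)=\E\psi(e^{rA}P_nx+P_nN_r)$ depends on $x$ only through $P_nx$. Its $x$-derivatives are bounded and jointly continuous, and it solves the finite dimensional Kolmogorov equation $\partial_rR_r\phi=L_0R_r\phi=R_rL_0\phi$. Hence
\[
\varphi(s)=R_{t-s}\phi\quad(s\le t),\qquad\varphi(s)=\phi-(s-t)L_0\phi\quad(s>t)
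\]
defines an element of $\mathcal D_T$ with $\partial_s\varphi+L_0\varphi=0$ on $[0,t]$. For this test function, \eqref{eq:weak} is \eqref{eq:Duh}.

For general $\phi\in C_b(H)$, choose $\psi_n\in C_c^\infty(H_n)$ with $\|\psi_n\|_\infty\le\|\phi\|_\infty+1$ and $|\psi_n-\phi|\le1/n$ on the compact ball $\{y\in H_n:|y|\le n\}$. The functions $\phi_n=\psi_n\circ P_n$ satisfy the hypothesis of Lemma \ref{lem:OU}(ii). We pass to the limit in \eqref{eq:Duh} by dominated convergence, using Lemma \ref{lem:OU}(i).

(ii) Let $m'$ be a second weak solution, let $\beta>0$, and put
\[
J=\sup\big\{e^{-\beta t}\big|(m(t)-m'(t))[\phi]\big|:\ t\in[0,T],\ \phi\in C_b(H),\ \|\phi\|_\infty\le1\big\}\le2 .
\]
Subtracting the two identities \eqref{eq:Duh} and using Lemma \ref{lem:OU}(i), we get
\[
J\le J\,\|w\|_\infty\int_0^\infty r^{-1/2}e^{-\beta r}\dd r=J\,\|w\|_\infty\sqrt{\pi/\beta}.
\]
For large $\beta$ this forces $J=0$.

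(iii) Write \eqref{eq:Duh} at time $T$ for $\phi=g$. From it subtract the integral over $t\in(0,T)$ of \eqref{eq:Duh} at time $t$ for $\phi=f(t)$. Fubini's theorem applies, because $(t-s)^{-1/2}(T-t)^{-\gamma}$ is integrable on $\{0<s<t<T\}$. It gives
\begin{multline*}
m(T)[g]-\int_0^Tm(t)[f(t)]\dd t\\
=m_0[u(0)]-\int_0^Tm(s)\Big[\Big\langle w(s),\,DR_{T-s}g-\int_s^TDR_{t-s}[f(t)]\dd t\Big\rangle\Big]\dd s .
\end{multline*}
By Lemma \ref{lem:U}, the second entry of the inner product is $Du(s)$.
\end{proof}

\section{The HJB Equation: Mild Solutions and Stability}\label{sec:HJB}

For $m\in\mathcal S$ and $q\in C^H_{b,\gamma}$, set $f_{m,q}(t,x)=\Ham(x,q(t,x),m(t))$. By Assumption \ref{ass:H}(i), this function is continuous and bounded by a constant times $1+|q|$. Hence $f_{m,q}\in C_{b,\gamma}$.

\begin{definition}\label{def:HJB}
Given $m\in\mathcal S$, a mild solution of \eqref{HJB} is a function $v\in C^{0,1}_{b,\gamma}$ such that $v=U[G(\cdot,m(T)),f_{m,Dv}]$.
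\end{definition}

\begin{proposition}\label{prop:HJB}
Let Assumptions \ref{ass:A} and \ref{ass:H} hold. For every $m\in\mathcal S$, \eqref{HJB} has a unique mild solution $v^m$. The map $m\mapsto Dv^m$ is continuous from $\mathcal S$ to $C^H_{b,\gamma}$.
\end{proposition}

\begin{proof}
Define $\Gamma_m(q)=DU[G(\cdot,m(T)),f_{m,q}]$ for $q\in C^H_{b,\gamma}$. Mild solutions correspond bijectively to fixed points of $\Gamma_m$, through $q=Dv$ and $v=U[G(\cdot,m(T)),f_{m,q}]$. Choose $\beta$ with $C\kappa_\beta\le\frac12$. Since $U$ is linear, Lemma \ref{lem:U} gives
\[
\|\Gamma_m(q)-\Gamma_{m'}(q')\|_\beta\le\tfrac12\|q-q'\|_\beta+\varepsilon(m,m'),
\]
where
\[
\varepsilon(m,m')=T^{\gamma-1/2}\|G(\cdot,m(T))-G(\cdot,m'(T))\|_\infty+\tfrac12T^\gamma\rho_\infty(m,m').
\]
Taking $m'=m$ shows that $\Gamma_m$ is a contraction. Taking for $q,q'$ the fixed points gives $\|Dv^m-Dv^{m'}\|_\beta\le2\varepsilon(m,m')$, which tends to $0$ as $m'\to m$.
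\end{proof}

\section{The MFG System: Existence}\label{sec:ex}

The following notion, with Definitions \ref{def:FP} and \ref{def:HJB}, is that of \cite{FGS24}.

\begin{definition}
A solution of \eqref{HJB}--\eqref{FP} is a pair $(v,m)$ in which $v$ is a mild solution of \eqref{HJB} for $m$, and $m$ is a weak solution of \eqref{eq:linFP} for $w(t,x)=\Ham_p(x,Dv(t,x),m(t))$.
\end{definition}

\begin{theorem}\label{th:ex}
Let Assumptions \ref{ass:A} and \ref{ass:H} hold and let $m_0\in\Pone$. Then \eqref{HJB}--\eqref{FP} has a solution.
\end{theorem}

\begin{proof}
The set $\mathcal K=\{Z\in\mathcal Z:\E[Z^2]\le e^{TC^2}\}$ is closed, bounded and convex in $L^2(\Omega)$, and contains $1$. For $Z\in\mathcal K$ put
\[
w_Z(t,x)=\Ham_p\big(x,Dv^{m^Z}(t,x),m^Z(t)\big),\qquad\Phi(Z)=Z^{w_Z}.
\]
The field $w_Z$ is continuous on $[0,T)\times H$ and bounded by $C$. By \eqref{eq:moments}, $\Phi$ maps $\mathcal K$ into itself and its range is bounded in $L^4(\Omega)$.

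Let $Z_n\rightharpoonup Z$ weakly in $\mathcal K$. By Lemma \ref{lem:weak}, $m^{Z_n}\to m^Z$ in $\mathcal S$. By Proposition \ref{prop:HJB} and the continuity of $\Ham_p$, $w_{Z_n}\to w_Z$ pointwise and boundedly. Dominated convergence and the It\^o isometry show that the exponent defining $\Phi(Z_n)$ converges in $L^2(\Omega)$ to that of $\Phi(Z)$. So $\Phi(Z_n)\to\Phi(Z)$ in probability and, by the $L^4$ bound, strongly in $L^2(\Omega)$.

Since $\mathcal K$ is weakly sequentially compact, it follows that $\Phi$ is continuous and has compact range, both in the norm topology. Schauder's theorem gives $Z\in\mathcal K$ with $Z=Z^{w_Z}$. By Proposition \ref{prop:exFP}, $m=m^Z$ is a weak solution of \eqref{eq:linFP} with $w=w_Z$. Thus $(v^m,m)$ solves the system.
\end{proof}

\section{The MFG System: Uniqueness}\label{sec:un}

\begin{assumption}\label{ass:mon}
\leavevmode
\begin{enumerate}[(i)]
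\item $\Ham(x,p,\mu)=\Ham^0(x,p)-F(x,\mu)$, with $\Ham^0$ and $F$ continuous.
\item $\Ham^0(x,\cdot)$ is convex for every $x\in H$.
\item For all $\mu_1,\mu_2\in\Pone$,
\[
(\mu_1-\mu_2)\big[F(\cdot,\mu_1)-F(\cdot,\mu_2)\big]\ge0,\qquad(\mu_1-\mu_2)\big[G(\cdot,\mu_1)-G(\cdot,\mu_2)\big]\ge0 .
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:un}
Let Assumptions \ref{ass:A}, \ref{ass:H} and \ref{ass:mon} hold and let $m_0\in\Pone$. Then \eqref{HJB}--\eqref{FP} has exactly one solution.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{th:ex}. For uniqueness, set
\[
\Delta(x,p,p')=\Ham^0(x,p)-\Ham^0(x,p')-\langle\Ham^0_p(x,p'),p-p'\rangle,
\]
which is nonnegative by convexity. If $\Delta(x,p,p')=0$, then $p$ minimizes the differentiable function $\Delta(x,\cdot,p')$, whose gradient therefore vanishes at $p$. That is,
\begin{equation}\label{eq:touch}
\Delta(x,p,p')=0\quad\Longrightarrow\quad\Ham^0_p(x,p)=\Ham^0_p(x,p').
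\end{equation}

Let $(v_1,m_1)$ and $(v_2,m_2)$ be solutions, with fields $w_j=\Ham^0_p(x,Dv_j)$. Then $u=v_1-v_2$ equals $U[g,f]$, where
\begin{gather*}
g=G(\cdot,m_1(T))-G(\cdot,m_2(T)),\qquad f=\Ham^0(x,Dv_1)-\Ham^0(x,Dv_2)-\bar F,\\
\bar F(t)=F(\cdot,m_1(t))-F(\cdot,m_2(t)).
\end{gather*}
By Assumption \ref{ass:H}, $g$ and $\bar F$ are bounded and $f\in C_{b,\gamma}$. With $\Delta_1=\Delta(x,Dv_2,Dv_1)$ and $\Delta_2=\Delta(x,Dv_1,Dv_2)$, we have
\[
\langle w_1,Du\rangle-f=\bar F+\Delta_1,\qquad\langle w_2,Du\rangle-f=\bar F-\Delta_2 .
\]
Apply \eqref{eq:dual} to $(m_1,w_1)$ and to $(m_2,w_2)$, and subtract. The left-hand sides cancel, and with $\bar m=m_1-m_2$ we obtain
\[
0=\bar m(T)[g]+\int_0^T\bar m(t)[\bar F(t)]\dd t+\int_0^Tm_1(t)[\Delta_1(t)]\dd t+\int_0^Tm_2(t)[\Delta_2(t)]\dd t .
\]
All four terms are nonnegative, so the last one vanishes. By \eqref{eq:touch}, $w_1=w_2$ almost everywhere for the measure $m_2(t,\mathrm dx)\dd t$. Hence $m_2$ satisfies \eqref{eq:weak} with $w=w_1$, as does $m_1$. Proposition \ref{prop:Duh}(ii) gives $m_1=m_2$, and Proposition \ref{prop:HJB} then gives $v_1=v_2$.
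\end{proof}

\begin{remark}\label{rem:compare2}
Assumption \ref{ass:mon} consists of parts (i)--(iii) of \cite[Assumption 6.1]{FGS24}. Part (iv) there, modelled on \cite[Theorem 1.4]{CP}, asks for one of three further conditions. The third of them is \eqref{eq:touch}, which holds automatically. In view of Remark \ref{rem:compare}, Theorems \ref{th:ex} and \ref{th:un} therefore contain \cite[Theorems 5.6 and 6.2]{FGS24}.
\end{remark}

\end{document}
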